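\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\oHom}{\overline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lex}{\operatorname{Lex}}

\begin{document}

\title[Almost split sequences without Ext-finiteness]{Almost split sequences and approximations without Ext-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be an exact, or more generally extriangulated, category with almost split sequences, and let $\C$ be a Krull-Schmidt extension-closed subcategory. For $\C$ Ext-finite over an artinian ring, Liu, Ng and Paquette characterized the existence of almost split sequences in $\C$ by means of stable approximations. We first give a characterization, by means of weak approximations, which needs no finiteness assumption. Next, we determine which almost split sequences in an exact category yield stable approximations in every ambient category, and extend the original criterion to noetherian and to reflexive extension modules over any commutative ring. Lastly, we show that the original criterion fails over every non-complete noetherian local ring, even if all extension modules are artinian.
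\end{abstract}

\maketitle

\section*{Introduction}

Auslander and Smal{\o} proved that almost split sequences pass from the module category of an artin algebra to its functorially finite extension-closed subcategories; see \cite{AuS}. Later work showed that only the Auslander-Reiten translates need to be approximated, and that their approximations are also necessary; see \cite{Kle,Ng} for modules and \cite{Jor} for Hom-finite triangulated categories. For exact categories, this is the main theorem of Liu, Ng and Paquette \cite[(3.7)]{LNP}. It says that if $\A$ is an exact category over a commutative artinian ring with right almost split sequences, then an Ext-finite Krull-Schmidt exact subcategory $\C$ has right almost split sequences if and only if $\tau_\A Z$ has a right injectively stable $\C$-approximation for every indecomposable $Z\in\C$ which is not Ext-projective in $\C$. Their proof of sufficiency does not use Ext-finiteness, but their proof of necessity rests on the duality for modules of finite length. Since then, the passage from approximations to almost split sequences has been carried over to extriangulated categories by Iyama, Nakaoka and Palu; see \cite[Section 5]{INP}. Liu and Niu have studied the existence of almost split sequences in extension-closed subcategories of triangulated categories without Ext-finiteness, by duality formulae rather than approximations; see \cite{LiN}. To our knowledge, the necessity of approximations has been established only under finite length hypotheses.

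The present paper settles the role of Ext-finiteness in this theorem. We introduce weak approximations and prove that, in any extriangulated category with right almost split sequences, a Krull-Schmidt extension-closed subcategory has right almost split sequences if and only if the translates $\tau_\A Z$ above have non-trivial weak approximations. We also prove that the criterion of \cite{LNP} holds word for word, over any commutative ring, if the extension modules of $\C$ are noetherian or reflexive, and more generally if its stable morphism modules are linearly compact. These two statements form our main result, Theorem \ref{main}. The second one comes from an intrinsic property of an almost split sequence, which we call completeness. For exact categories, completeness is equivalent to the existence of stable approximations in all ambient categories; see Theorem \ref{sharp}. Finally, over every non-complete noetherian local ring, we construct Krull-Schmidt exact categories $\C\subseteq\A$ which both have almost split sequences on both sides, but for which the stable approximations do not all exist; see Theorem \ref{example}. Hence Ext-finiteness cannot simply be deleted from \cite[(3.7)]{LNP}, even over a field.

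Several ideas are borrowed. Completeness is modelled on pure-injectivity, which relates the almost split sequences of finitely presented modules to those of all modules by a theorem of Zimmermann; see \cite{Kr1} for this theorem and its triangulated analogue. The use of linear compactness comes from Morita duality; see \cite{Mul}, and \cite{Fer} for a connection with almost split sequences. Reflexivity replaces finite length already in \cite{LiN}, and related completions of stable morphism groups appear in \cite{MaT}.

\section{Preliminaries}

We fix an arbitrary commutative ring $R$, and write $D=\Hom_R(-,I)$, where $I$ is the minimal injective cogenerator for the $R$-modules. Let $\A$ be an extriangulated $R$-category in the sense of \cite{NaP}, with $R$-bilinear extension functor $\E$. Exact categories, with $\E=\Ext^1$, and triangulated categories are examples. Each $\zeta\in\E(Z,X)$ is realized by a sequence $X\xrightarrow{r}Y\xrightarrow{s}Z$, in which $r$ is called the {\it inflation} and $s$ the {\it deflation} of $\zeta$. We write $u\zeta$ and $\zeta v$ for the pushout and the pullback of $\zeta$. The following properties will be used constantly; see \cite[(3.3), (3.11)]{NaP}.
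\begin{enumerate}
\item[(E1)] One has $u\zeta=0$ if and only if $u$ factors through $r$, and $\zeta v=0$ if and only if $v$ factors through $s$.
\item[(E2)] An element $\theta\in\E(Z,L)$ has the form $u\zeta$ if and only if $\theta s=0$, and an element $\theta\in\E(L,X)$ has the form $\zeta v$ if and only if $r\theta=0$.
\end{enumerate}
In particular, $\zeta=0$ if and only if $r$ is a section, if and only if $s$ is a retraction. Subcategories are full, additive and closed under isomorphisms. An extension-closed subcategory is extriangulated by restriction of $\E$.

A morphism $q$ is {\it injectively trivial} if $\E(-,q)=0$. Such morphisms form an ideal, and $\oHom_\A(L,X)$ denotes the quotient of $\Hom_\A(L,X)$ by this ideal. An object $Z$ is {\it Ext-projective} if $\E(Z,-)=0$, and {\it strongly indecomposable} if $\End(Z)$ is local. A category is {\it Krull-Schmidt} if each object is a finite direct sum of strongly indecomposable ones. Its idempotents then split and its endomorphism rings are semiperfect; see \cite[(1.2)]{LNP}. In a semiperfect ring, idempotents lift modulo every ideal, and a right ideal without non-zero idempotents lies in the radical; see \cite[Section 1]{Nic}.

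A non-zero $\delta\in\E(Z,X)$ is an {\it almost split sequence} ending with $Z$ if $u\delta=0$ for every non-section $u:X\to L$ and $\delta v=0$ for every non-retraction $v:L\to Z$; see \cite[Section 2]{INP}. By (E1), this is the usual notion for exact categories. In this case $X$ and $Z$ are strongly indecomposable and determine each other up to isomorphism, and one writes $X=\tau_\A Z$. We say that $\A$ {\it has right almost split sequences} if every strongly indecomposable object which is not Ext-projective ends one. This agrees with the definition in \cite{LNP} for Krull-Schmidt categories, and is a weaker requirement in general. The left version is dual.

The next two lemmas go back to Auslander and Reiten, and to Gabriel and Roiter; compare \cite[(2.1), (2.2)]{LNP}.

\begin{Lemma}\label{onesided}
Let $0\ne\delta\in\E(Z,X)$, with $X$ and $Z$ strongly indecomposable. If $u\delta=0$ for all non-sections $u$, or if $\delta v=0$ for all non-retractions $v$, then $\delta$ is almost split.
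\end{Lemma}

\begin{proof}
By duality, we may assume the first condition. Let $v:L\to Z$ satisfy $\delta v\ne0$. The inflation of $\delta v$ is not a section, so it annihilates $\delta$. By (E2), $\delta=\delta vw$ for some $w:Z\to L$. Thus $1-vw$ is not invertible. Hence $vw$ is invertible, and $v$ is a retraction.
\end{proof}

\begin{Lemma}\label{detect}
Let $\delta\in\E(Z,X)$ be almost split, and let $L\in\A$.
\begin{enumerate}[$(1)$]
\item If $0\ne\zeta\in\E(Z,L)$, then $u\zeta=\delta$ for some $u:L\to X$. If $0\ne\xi\in\E(L,X)$, then $\xi v=\delta$ for some $v:Z\to L$.
\item If $q:L\to X$ is not injectively trivial, then $q\zeta=\delta$ for some $\zeta\in\E(Z,L)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The deflation $s$ of $\zeta$ is not a retraction, so $\delta s=0$ and (E2) gives $u$. The existence of $v$ is dual. For (2), choose $\xi\in\E(W,L)$ with $q\xi\ne0$. By (1), $q(\xi v)=\delta$ for some $v:Z\to W$.
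\end{proof}

Let $S$ be an $\End(Z)$-submodule of $\E(Z,L)$. We say that a map $\phi:S\to\E(Z,X)$ is {\it induced} by $p:L\to X$ if $\phi(\zeta)=p\zeta$ for all $\zeta\in S$. The following density property will take the place of finite length duality.

\begin{Lemma}\label{density}
Let $\delta\in\E(Z,X)$ be almost split, let $S$ be an $\End(Z)$-submodule of $\E(Z,L)$, and let $\phi:S\to\E(Z,X)$ be $\End(Z)$-linear. Then $\phi$ is induced by a morphism $L\to X$ in each of the following cases.
\begin{enumerate}[$(1)$]
\item The module $S$ is finitely generated.
\item The category $\A$ is a Grothendieck category and $Z$ is finitely presented.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose generators $\zeta_j$, $j\in J$, of $S$, with $J$ finite in the first case. In both cases the coproduct $Z^{(J)}$ exists, $\E(Z^{(J)},-)\cong\E(Z,-)^J$, and every morphism $Z\to Z^{(J)}$ factors through a finite subsum. Let $\zeta\in\E(Z^{(J)},L)$ and $\theta\in\E(Z^{(J)},X)$ have components $\zeta_j$ and $\phi(\zeta_j)$, and let $s:N\to Z^{(J)}$ be the deflation of $\zeta$.

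Given $v:Z\to N$, the components $\gamma_j\in\End(Z)$ of $sv$ are almost all zero, and $\sum\zeta_j\gamma_j=\zeta sv=0$. Therefore
$$\textstyle\theta sv=\sum\phi(\zeta_j)\gamma_j=\phi(\sum\zeta_j\gamma_j)=0.$$
Since $v$ is arbitrary, $\theta s=0$ by Lemma \ref{detect}(1). By (E2), $\theta=p\zeta$ for some $p:L\to X$, and this morphism induces $\phi$.
\end{proof}

A module is {\it linearly compact} if every family of cosets of submodules with the finite intersection property has non-empty intersection. Artinian modules are linearly compact, and linear compactness passes to submodules and finite direct sums; see \cite[Section 3]{Xue}. An $R$-module $U$ is {\it reflexive} if the canonical map $U\to DDU$ is bijective. We record a standard fact; compare \cite{Mul}.

\begin{Lemma}\label{reflexive}
If $U$ is a reflexive $R$-module, then $DU$ is linearly compact.
\end{Lemma}

\begin{proof}
Let the cosets $x_j+N_j$ in $DU$ have the finite intersection property, and let $U_j\subseteq U$ be the common kernel of the forms in $N_j$. Since $I$ is a cogenerator and every form on $DU$ is an evaluation, $N_j$ consists of all forms vanishing on $U_j$. By the finite intersection property, the restrictions $x_j|_{U_j}$ define a linear form on $\sum U_j$. This extends to $U$, and any extension lies in every $x_j+N_j$.
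\end{proof}

\section{Weak approximations}

In this section and the next, $\C$ is a Krull-Schmidt extension-closed subcategory of $\A$. We decide here, with no further hypothesis, when an almost split sequence in $\A$ gives rise to one in $\C$. We write $f\equiv g$ if $f-g$ is injectively trivial in $\A$.

Let $f:M\to X$ be a morphism with $M\in\C$. As in \cite{LNP}, it is a {\it right injectively stable $\C$-approximation} of $X$ if, for every $q:L\to X$ with $L\in\C$, there is $p:L\to M$ with $q\equiv fp$. We call $f$ a {\it weak right $\C$-approximation} of $X$ if, whenever $f\equiv qu$ with $u:M\to L$ in $\C$ and $q:L\to X$, there is $p:L\to M$ with $f\equiv fpu$. It is {\it non-trivial} if $f\not\equiv0$. Clearly, every right injectively stable $\C$-approximation is a weak one.

\begin{Lemma}\label{weak}
Let $f=(f_1,\dots,f_n):M=M_1\oplus\cdots\oplus M_n\to X$, where the $M_i$ are indecomposable objects of $\C$.
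\begin{enumerate}[$(1)$]
\item If $n=1$, then $f$ is a non-trivial weak right $\C$-approximation if and only if $u$ is a section whenever $f\equiv qu$ with $u$ in $\C$.
\item If $f$ is a non-trivial weak right $\C$-approximation, then so is some $f_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $f\not\equiv0$ and $f\equiv fpu$, then $1-pu$ is not invertible. Hence $pu$ is invertible, and $u$ is a section. Conversely, under the stated condition one may take for $p$ a left inverse of $u$, and $f\not\equiv0$ because $M\to0$ is not a section.

(2) Suppose that no $f_i$ has this property. By (1), $f_i\equiv q_iu_i$ for some non-sections $u_i:M_i\to L_i$ in $\C$. Put $u=u_1\oplus\cdots\oplus u_n$. Then $f\equiv(q_1,\dots,q_n)u$, so $f\equiv fpu$ for some $p$. Each component $M_i\to M_j$ of $pu$ factors through $u_i$, and hence is not an isomorphism. Thus $pu\in\rad\End(M)$, and $1-pu$ is invertible. This gives $f\equiv0$, a contradiction.
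\end{proof}

The first two implications in the next proof adapt the Wakamatsu-type arguments used for minimal approximations in \cite{Kle,Jor} and \cite[(3.3)]{LNP}.

\begin{Prop}\label{local}
Let $\delta\in\E(Z,X)$ be almost split in $\A$ with $Z\in\C$, and let $f:M\to X$ with $M\in\C$ indecomposable. Then the conditions below are equivalent.
\begin{enumerate}[$(1)$]
\item The morphism $f$ is a non-trivial weak right $\C$-approximation.
\item One has $f\not\equiv0$, and $\E(W,f)$ is injective for all $W\in\C$.
\item There is an almost split sequence $\eta\in\E(Z,M)$ in $\C$ with $f\eta=\delta$.
\end{enumerate}
\end{Prop}

\begin{proof}
Assume (1), and let $\xi\in\E(W,M)$ with $W\in\C$ and $f\xi=0$. The inflation $r$ of $\xi$ lies in $\C$, and $f$ factors through it by (E1). By Lemma \ref{weak}(1), $r$ is a section. Hence $\xi=0$, which proves (2).

Assume (2). By Lemma \ref{detect}(2), $f\eta=\delta$ for some $\eta\in\E(Z,M)$. If $v:W\to Z$ is a non-retraction in $\C$, then $f\eta v=\delta v=0$, and so $\eta v=0$. Lemma \ref{onesided}, applied to $\C$, gives (3).

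Assume (3). If $f\equiv qu$ with $u$ in $\C$, then $qu\eta=\delta$. Thus $u\eta\ne0$, and $u$ is a section. Now (1) follows from Lemma \ref{weak}(1).
\end{proof}

\begin{Theo}\label{existence}
Let $\delta\in\E(Z,X)$ be almost split in $\A$ with $Z\in\C$. Then $\C$ has an almost split sequence ending with $Z$ if and only if $X$ has a non-trivial weak right $\C$-approximation. In this case, $\tau_\C Z$ is a direct summand of the domain of every such approximation.
\end{Theo}

\begin{proof}
If $\eta\in\E(Z,M)$ is almost split in $\C$, then $\delta=f\eta$ for some $f:M\to X$ by Lemma \ref{detect}(1), and Proposition \ref{local} applies to $f$. The converse and the last assertion follow from Lemma \ref{weak}(2) and Proposition \ref{local}.
\end{proof}

If a stable approximation exists at all, then the morphism just found is one.

\begin{Lemma}\label{candidate}
Let $\eta\in\E(Z,M)$ and $\delta\in\E(Z,X)$ be almost split in $\C$ and in $\A$ respectively, and let $f\eta=\delta$. If $X$ has a right injectively stable $\C$-approximation, then $f$ is such an approximation.
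\end{Lemma}

\begin{proof}
Choose a right injectively stable $\C$-approximation
$$g=(g_1,\dots,g_n):N=N_1\oplus\cdots\oplus N_n\to X$$
with the $N_i$ indecomposable and $n$ minimal. Since $f\not\equiv0$, we have $n\ge1$. The right ideal $K=\{h\in\End(N)\mid gh\equiv0\}$ contains no non-zero idempotent $e$, for otherwise $g$ would restrict to an approximation on the image of $1-e$. Hence $K\subseteq\rad\End(N)$, and $g_i\not\equiv0$ for all $i$.

Let $\xi\in\E(Z,N)$ have inflation $r$ and satisfy $g\xi=0$. Then $g=qr\equiv gpr$ for some $q$ and $p$. Thus $1-pr\in K$, so $r$ is a section and $\xi=0$. This shows that $\E(Z,g)$ is injective. By Lemma \ref{detect}(2), $\delta$ lies in the image of every $\E(Z,g_i)$, and therefore $n=1$.

Write $f\equiv gu$. Since $gu\eta=\delta$, the morphism $u:M\to N$ is a section, and hence an isomorphism. So $f$ is an approximation as well.
\end{proof}

\section{Complete almost split sequences}

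We now ask when the weak approximations of Theorem \ref{existence} can be replaced by stable ones. Call an almost split sequence $\eta\in\E(Z,M)$ in $\C$ {\it complete} if, for every $L\in\C$ and every $\End(Z)$-submodule $S$ of $\E(Z,L)$, each $\End(Z)$-linear map $S\to\E(Z,M)$ is induced by a morphism $L\to M$. This condition refers to $\C$ alone, and it makes sense in any extriangulated category.

\begin{Prop}\label{complete}
Let $\eta\in\E(Z,M)$ and $\delta\in\E(Z,X)$ be almost split in $\C$ and in $\A$ respectively.
\begin{enumerate}[$(1)$]
\item If $\eta$ is complete, then $X$ has a right injectively stable $\C$-approximation, namely any $f:M\to X$ with $f\eta=\delta$.
\item If $\delta$ is complete in $\A$ and $X$ has a right injectively stable $\C$-approximation, then $\eta$ is complete.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{detect}(1), there is a morphism $f$ with $f\eta=\delta$. For any such $f$, the map $\E(Z,f)$ is injective by Proposition \ref{local}.

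(1) Let $q:L\to X$ with $L\in\C$, and put
$$S=\{\zeta\in\E(Z,L)\mid q\zeta\in f\,\E(Z,M)\}.$$
The equation $f\phi(\zeta)=q\zeta$ defines an $\End(Z)$-linear map $\phi:S\to\E(Z,M)$, which is induced by some $p:L\to M$. Thus $q-fp$ annihilates $S$. Suppose that $q\not\equiv fp$. By Lemma \ref{detect}(2), $(q-fp)\zeta=\delta$ for some $\zeta\in\E(Z,L)$. Then $q\zeta=f(p\zeta+\eta)$, so $\zeta\in S$. This forces $\delta=0$, which is impossible.

(2) Let $L\in\C$, and let $\phi:S\to\E(Z,M)$ be an $\End(Z)$-linear map on a submodule $S$ of $\E(Z,L)$. The map $\zeta\mapsto f\phi(\zeta)$ is induced by some $q:L\to X$. By Lemma \ref{candidate}, $q\equiv fp$ for some $p:L\to M$. Then $f\phi(\zeta)=fp\zeta$ for all $\zeta\in S$, and hence $p$ induces $\phi$.
\end{proof}

To exploit the second statement, we need ambient categories with complete almost split sequences. The existence assertion below, and its proof by flat covers, are due to Krause; see \cite{Kr2}.

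\begin{Lemma}\label{grothendieck}
In a locally finitely presented Grothendieck category $\G$, every finitely presented, strongly indecomposable, non-projective object $Z$ ends a complete almost split sequence.
\end{Lemma}

\begin{proof}
We use two theorems recalled in \cite[Section 2]{Kr3}. By Breitsprecher's theorem, the restricted Yoneda functor identifies $\G$ with the category of flat contravariant additive functors on its finitely presented objects. By the theorem of Bican, El Bashir and Enochs, every contravariant additive functor on these objects has a flat cover, that is, a right minimal right approximation by flat functors.

The non-retractions form a subfunctor of $\Hom(-,Z)$. A flat cover of its restriction yields a right minimal non-retraction $g:Y\to Z$ in $\G$ through which every non-retraction factors. Since $Z$ is not projective, $g$ is an epimorphism. Let $\delta\in\Ext^1(Z,X)$ be the corresponding non-zero extension. Then $\delta v=0$ for all non-retractions $v$.

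Suppose that $u\delta\ne0$. The deflation of $u\delta$ is not a retraction, so $\delta=u'u\delta$ for some $u'$ by (E2). Hence $u'u$ is the restriction of an endomorphism $h$ of $Y$ with $gh=g$. By minimality $h$ is invertible, and so is $u'u$. Thus $u$ is a section, and $\delta$ is almost split. It is complete by Lemma \ref{density}(2).
\end{proof}

For a skeletally small exact category $\C$, let $\Lex\C$ be the category of left exact contravariant additive functors from $\C$ to abelian groups. By the Gabriel-Quillen theorem, this is a Grothendieck category, and the Yoneda functor identifies $\C$, together with its exact structure, with an extension-closed subcategory; see \cite[Appendix A]{Buh}. The objects of $\C$ generate $\Lex\C$. They are finitely presented, because filtered colimits in $\Lex\C$ are computed pointwise.

\begin{Theo}\label{sharp}
Let $\C$ be a skeletally small Krull-Schmidt exact category with an almost split sequence $\eta$ ending with $Z$. Then $\G=\Lex\C$ has an almost split sequence ending with $Z$, and the conditions below are equivalent.
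\begin{enumerate}[$(1)$]
\item The sequence $\eta$ is complete.
\item Whenever $\C$ is an extension-closed subcategory of an extriangulated category $\A$ in which $\tau_\A Z$ exists, $\tau_\A Z$ has a right injectively stable $\C$-approximation.
\item The object $\tau_\G Z$ has a right injectively stable $\C$-approximation.
\end{enumerate}
\end{Theo}

\begin{proof}
Since $\eta\ne0$, the object $Z$ is not projective in $\G$. By Lemma \ref{grothendieck}, it ends a complete almost split sequence in $\G$. So (2) implies (3), and (3) implies (1) by Proposition \ref{complete}(2). Finally, (1) implies (2) by Proposition \ref{complete}(1).
\end{proof}

The next statement gives practical tests for completeness.

\begin{Prop}\label{tests}
An almost split sequence $\eta\in\E(Z,M)$ in $\C$ is complete in each of the following cases, where $L$ runs through the indecomposable objects of $\C$.
\begin{enumerate}
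\item[\rm(a)] Every $\oHom_\C(L,M)$ is linearly compact over $\End(M)$.
\item[\rm(b)] Every $\E(Z,L)$ is finitely generated over $\End(Z)$, and $\E(Z,M)$ is linearly compact over $\End(M)$.
\item[\rm(c)] Every $\E(Z,L)$ is a noetherian $R$-module.
\item[\rm(d)] Every $\E(Z,L)$ is a reflexive $R$-module.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) By taking finite direct sums, the hypothesis holds for all $L\in\C$. Let $\phi:S\to\E(Z,M)$ be an $\End(Z)$-linear map on a submodule $S$ of $\E(Z,L)$. For each finitely generated submodule $T$ of $S$, let $H_T\subseteq\oHom_\C(L,M)$ consist of the classes of morphisms inducing $\phi|_T$. By Lemma \ref{density}(1) applied to $\C$, this set is non-empty. It is therefore a coset of the $\End(M)$-submodule of classes annihilating $T$. Since $H_T\cap H_{T'}=H_{T+T'}$, these cosets have the finite intersection property. An element of their intersection induces $\phi$.

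(b) Let $\zeta_1,\dots,\zeta_n$ generate $\E(Z,L)$. The map
$$\oHom_\C(L,M)\to\E(Z,M)^n:\ \bar p\mapsto(p\zeta_1,\dots,p\zeta_n)$$
is $\End(M)$-linear, and it is injective by Lemma \ref{detect}(2) applied to $\C$. Thus (a) holds.

(c) Put $U=\E(Z,M)$ and $R'=R/\operatorname{ann}_R(U)$. The ring $R'$ is noetherian, since it has a faithful noetherian module. Let $a\in R$. If $a1_Z$ is invertible, then $aU=U$, and $a$ is a unit in $R'$ by Nakayama's lemma. Otherwise, $a\eta=0$. As $U$ is noetherian, $a^nU$ meets the kernel of $a^n$ trivially for large $n$, and so $\eta\notin a^nU$. But every non-zero $\End(Z)$-submodule of $U$ contains $\eta$, by Lemma \ref{detect}(1). Hence $a^nU=0$. Every non-unit of $R'$ is thus nilpotent, and $R'$ is artinian. It follows that $U$ is artinian over $R$, and hence over $\End(M)$. Thus (b) holds.

(d) Choose an $R$-linear map $\chi:\E(Z,M)\to I$ with $\chi(\eta)\ne0$. By Lemma \ref{detect}(2) applied to $\C$, sending $\bar p$ to the form $\zeta\mapsto\chi(p\zeta)$ embeds $\oHom_\C(L,M)$ in $D\E(Z,L)$. By Lemma \ref{reflexive}, $\oHom_\C(L,M)$ is linearly compact over $R$, and hence over $\End(M)$. Thus (a) holds.
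\end{proof}

Putting these results together gives our main theorem.

\begin{Theo}\label{main}
Let $R$ be a commutative ring, let $\A$ be an extriangulated $R$-category with right almost split sequences, and let $\C$ be a Krull-Schmidt extension-closed subcategory. Denote by $\mathcal Z$ the class of indecomposable objects of $\C$ which are not Ext-projective in $\C$.
\begin{enumerate}[$(1)$]
\item The category $\C$ has right almost split sequences if and only if $\tau_\A Z$ has a non-trivial weak right $\C$-approximation for every $Z\in\mathcal Z$.
\item Suppose that one of the following conditions holds for all indecomposable objects $L,M\in\C$:
\begin{enumerate}
\item[\rm(a)] $\oHom_\C(L,M)$ is linearly compact over $\End(M)$;
\item[\rm(b)] $\E(L,M)$ is finitely generated over $\End(L)$ and linearly compact over $\End(M)$;
\item[\rm(c)] $\E(L,M)$ is a noetherian $R$-module;
\item[\rm(d)] $\E(L,M)$ is a reflexive $R$-module.
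\end{enumerate}
Then $\C$ has right almost split sequences if and only if $\tau_\A Z$ has a right injectively stable $\C$-approximation for every $Z\in\mathcal Z$.
\end{enumerate}
\end{Theo}

\begin{proof}
Let $Z\in\mathcal Z$, and choose $0\ne\zeta\in\E(Z,L)$ with $L\in\C$. Then $Z$ is not Ext-projective in $\A$, so $\A$ has an almost split sequence $\delta\in\E(Z,X)$. Statement (1) now follows from Theorem \ref{existence}.

By Lemma \ref{detect}(1), $q\zeta=\delta$ for some $q:L\to X$. Since $q\not\equiv0$, every right injectively stable $\C$-approximation of $X$ is non-trivial. Hence the sufficiency in (2) follows from (1). Conversely, an almost split sequence in $\C$ ending with $Z$ is complete by Proposition \ref{tests}, and Proposition \ref{complete}(1) provides the required approximation.
\end{proof}

{\sc Remark.} Passing to opposite categories gives the corresponding theorem for left almost split sequences. The theorem \cite[(3.7)]{LNP} is the case of (2)(c), and of its dual, in which $R$ is artinian and $\A$ is exact. Conditions (a) and (b) do not involve $R$. If $R$ is complete noetherian local, then (d) includes artinian extension modules by Matlis duality.

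\section{Exact categories over a local ring}

In this last section, we show that weak approximations cannot be replaced by stable ones in Theorem \ref{main}(1). The examples are categories of elements of a bimodule, a familiar source of exact categories; see \cite{DRSS}.

Let $(R,\m)$ be a noetherian local ring which is not artinian, with completion $\hat R$. Then $\hat R=R+\m^n\hat R$ for all $n$, and $I$ is the injective envelope of $R/\m$. By Matlis theory, $I$ is artinian, each of its elements is annihilated by a power of $\m$, and $\End_R(I)=\hat R$; see \cite[Section 18]{Mat}. In particular, $I$ is faithful and has infinite length. With $\eps$ an odd symbol of square zero, consider the commutative $\mathbb Z/2$-graded ring and the graded module over it given by
$$B=R\oplus\hat R\eps\qquad\text{and}\qquad\Omega=I\oplus I\eps.$$
All maps between graded $B$-modules will be $B$-linear of degree zero.

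The quadruples $(P,P',\mu,\alpha)$, consisting of graded $B$-modules $P,P'$ and maps $\mu:P\otimes_B\Omega\to P'$ and $\alpha:P\to P'$, form an abelian $R$-category. Let $\A$ be its subcategory in which $P$ is graded free of finite rank and $\mu$ is invertible. Let $\C\subseteq\A$ be the subcategory in which $P$ has a basis of even elements. Both are closed under extensions, since the sequence of first components splits and the Five Lemma applies to $\mu$. Both are closed under direct summands, since a graded free module of rank one has local endomorphism ring $R$. Thus $\A$ is an exact category and $\C$ is an exact subcategory.

We write objects of $\A$ as pairs $(P,\alpha)$ with $\alpha:P\to P\otimes_B\Omega$. Let $H(P,Q)$ and $\Omega(P,Q)$ be the modules of maps $P\to Q$ and $P\to Q\otimes_B\Omega$. With respect to homogeneous bases, their elements are matrices. An entry lies in $R$, respectively $I$, if the two basis elements have the same parity, and in $\hat R\eps$, respectively $I\eps$, otherwise. Reversing all parities defines an involution $\Pi:(P,\alpha)\mapsto(\Pi P,\alpha)$ of $\A$.

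Let $Z=(P,\alpha)$ and $L=(Q,\beta)$. Every element of $\Ext^1_\A(Z,L)$ is represented by a sequence with middle term $\left(Q\oplus P,\left(\begin{smallmatrix}\beta&w\\0&\alpha\end{smallmatrix}\right)\right)$, where $w\in\Omega(P,Q)$. A change of splitting alters $w$ by $\partial(u)=u\alpha-\beta u$ with $u\in H(P,Q)$. So there is an exact sequence
$$0\longrightarrow\Hom_\A(Z,L)\longrightarrow H(P,Q)\xrightarrow{\ \partial\ }\Omega(P,Q)\longrightarrow\Ext^1_\A(Z,L)\longrightarrow0,$$
and the pushout along a morphism $v$ sends the class of $w$ to that of $vw$.

\begin{Lemma}\label{KS}
The categories $\A$ and $\C$ are Krull-Schmidt. For non-zero $Z,L\in\A$, the $R$-module $\Ext^1_\A(Z,L)$ is artinian of infinite length.
\end{Lemma}

\begin{proof}
Choose $n\ge1$ such that $\m^n$ annihilates the entries of $\alpha$ and $\beta$. Then $\partial$ vanishes on $\m^nH(P,Q)$, so its image has finite length. Since $\Omega(P,Q)$ is a non-zero finite direct sum of copies of $I$, the second assertion follows.

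By induction on the rank, every object is a finite direct sum of indecomposable ones. Let $Z=(P,\alpha)$ be indecomposable, and put $\Lambda=\End(Z)$, $H=H(P,P)$ and $J=\m^nH$. The ring $H$ is semiperfect, and $J\subseteq\Lambda\cap\rad H$. For $x\in J$, the inverse of $1-x$ in $H$ lies in $1+J$. Hence $J\subseteq\rad\Lambda$. An idempotent of $\Lambda/J$ lifts to an idempotent of $H$, which lies in $\Lambda$ because $J\subseteq\Lambda$. As $Z$ is indecomposable, the artinian ring $\Lambda/J$ has only trivial idempotents. It is therefore local, and so is $\Lambda$.
\end{proof}

\begin{Lemma}\label{pairing}
Let $0\ne\zeta\in\Ext^1_\A(Z,L)$.
\begin{enumerate}[$(1)$]
\item There is a morphism $v:L\to\Pi Z$ with $v\zeta\ne0$.
\item If $Z,L\in\C$, then there is a morphism $v_0:L\to Z$ with $v_0\zeta\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $Z=(P,\alpha)$ and $L=(Q,\beta)$, and let $w\in\Omega(P,Q)$ represent $\zeta$. Choose an $R$-linear map $\chi:\Omega(P,Q)\to I$ with $\chi\partial=0$ and $\chi(w)\ne0$. Let $\lambda:\Omega\to I$ take the coefficient of $\eps$. Since $\End_R(I)=\hat R$, we have
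$$\chi(x)=\lambda\tr(\hat vx)\quad\text{for all }x\in\Omega(P,Q),$$
where $\hat v$ is a matrix of the same shape as those in $H(Q,\Pi P)$, except that its even entries lie in $\hat R$. For $u\in H(P,Q)$, we get
$$0=\lambda\tr(\hat v(u\alpha-\beta u))=\lambda\tr((\alpha\hat v-\hat v\beta)u).$$
Taking for $u$ the matrices with a single non-zero entry, equal to $1$ or to $\eps$ according to its position, we obtain $\alpha\hat v=\hat v\beta$.

Let $\m^n$ annihilate the entries of $\alpha$, $\beta$ and $w$, and choose $v\in H(Q,\Pi P)$ congruent to $\hat v$ modulo $\m^n$. Then $\alpha v=v\beta$, so $v$ is a morphism $L\to\Pi Z$. Moreover, $\lambda\tr(vw)=\chi(w)\ne0$. Since every matrix of the form $u\alpha-\alpha u$ has trace zero, $v\zeta\ne0$.

(2) In this case all entries of $\hat v$ lie in $\hat R\eps$, so we may choose $v=\eps v_0$ with $v_0$ a matrix over $R$. The entries of $\alpha$, $\beta$ and $w$ lie in $I$, on which multiplication by $\eps$ is injective. Hence $\alpha v_0=v_0\beta$ and $\tr(v_0w)\ne0$. As before, $v_0\zeta\ne0$.
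\end{proof}

\begin{Theo}\label{example}
Let $R$ be a noetherian local ring which is not artinian, and let $\C\subseteq\A$ be the Krull-Schmidt exact categories constructed above.
\begin{enumerate}[$(1)$]
\item Both $\A$ and $\C$ have left and right almost split sequences, with $\tau_\A Z=\Pi Z$ and $\tau_\C Z=Z$. No non-zero object of $\C$ is Ext-projective in $\C$.
\item The object $\tau_\A Z$ has a right injectively stable $\C$-approximation for every indecomposable $Z\in\C$ if and only if $R$ is complete.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) Let $Z\in\A$ be indecomposable, and put $X=\Pi Z$. By Lemma \ref{KS}, $\Ext^1_\A(Z,X)$ is a non-zero artinian $\End(X)$-module. It therefore has a non-zero element $\delta$ annihilated by $\rad\End(X)$. Let $u:X\to L$ satisfy $u\delta\ne0$. By Lemma \ref{pairing}(1), $vu\delta\ne0$ for some $v:L\to X$. Then $vu$ is invertible, so $u$ is a section. By Lemma \ref{onesided}, $\delta$ is almost split. Since $\Pi$ is an involution, every indecomposable object also starts an almost split sequence. The same argument works in $\C$, with $X=Z$ and Lemma \ref{pairing}(2). The last assertion follows from Lemma \ref{KS}.

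(2) If $R$ is complete, then artinian $R$-modules are reflexive, and Theorem \ref{main}(2) applies. Conversely, consider $Z=(B,0)\in\C$, which has endomorphism ring $R$, and suppose that $f:M\to\Pi Z$ is a right injectively stable $\C$-approximation. We have
$$\Hom_\A(Z,\Pi Z)=\hat R\eps,\qquad\Ext^1_\A(Z,Z)=I,\qquad\Ext^1_\A(Z,\Pi Z)=I\eps.$$
Since $I$ is faithful over $\hat R$, no non-zero morphism $Z\to\Pi Z$ is injectively trivial. Hence $f$ induces an $R$-linear surjection $\Hom_\A(Z,M)\to\hat R\eps$. As $M\in\C$, the module $\Hom_\A(Z,M)$ is a submodule of a free $R$-module of finite rank. So $\hat R$ is finitely generated over $R$. Since $\hat R=R+\m\hat R$, Nakayama's lemma gives $R=\hat R$.
\end{proof}

{\sc Remark.} Take $R=k[t]_{(t)}$ with $k$ a field, and regard $\A$ and $\C$ as $k$-categories. They satisfy every hypothesis of \cite[(3.7)]{LNP} except Ext-finiteness, and the conclusion of that theorem fails. For $Z=(B,0)$, the non-trivial weak approximation given by Theorem \ref{main}(1) may be taken to be $\eps:Z\to\Pi Z$.

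\end{document}
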